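\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}{\mathbf 1}

\title{Genetic and adaptive evolution in the Lenski experiment\\
on general fitness landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an individual-based model of the Lenski experiment in which any number of loci
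interact through a nondecreasing fitness landscape, and mutation rates are arbitrary. For every
such landscape we prove a speed limit: under moderate selection, the relative entropy of an
ancestral line with respect to a neutral one is at most of order $\sqrt{tG\log N}$ when $N$ cells
have gained $G$ in log fitness in $t$ days. For every landscape with diminishing returns we show
that the fitness curve is given by one concave variational problem, up to a constant change of
the time scale and explicit errors. The constant does not depend on the population size, the
mutation rates or the number of loci. For a cell that consists of many steps in series, this gives
a power law for the fitness together with linear accumulation of adaptive mutations. Clonal
interference halves both exponents.
\end{abstract}

\section{Introduction}

Since 1988, twelve populations of \emph{E.~coli} have been propagated by daily transfer in the
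\emph{Lenski experiment} \cite{Lenski}. Each day some $5\cdot10^6$ cells multiply about a
hundredfold, until their glucose is used up, and a random sample founds the next day's culture.
Frozen samples make it possible to follow both the growth rate relative to the ancestor (the
\emph{relative fitness}) and the number of mutations in the genome.

These two quantities behave very differently. Fitness decelerates, and is well fitted by a power
law $(1+\beta t)^{1/(2g)}$ with $g\approx5.2$ \cite{WRL,BGPW}. Mutations accumulated almost
linearly for 20\,000 generations \cite{Barrick}, and later data were fitted by
$at+b\sqrt t$ \cite{Tenaillon}. What determines the fitness curve? What relation must hold between
it and the number of mutations? Which part is due to epistasis and which to clonal interference?

Gonz\'alez Casanova, Kurt, Wakolbinger and Yuan \cite{GKWY} introduced an individual-based model
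of the experiment and derived a power law from it. They assume that all mutations are
interchangeable and so rare that they do not interfere. Exponents other than $1/2$ arise there from a
postulated decline of the mutational effect with fitness, as they do in \cite{WRL}. Baake et
al.\ \cite{BGPW} added clonal interference heuristically, following \cite{GL}. In related
models, interference has been treated rigorously for additive fitness in particular scaling regimes
\cite{YEC,Kelly,DM,Schweinsberg,PIT}, and for a fixed finite set of types \cite{CKS}. Good and
Desai \cite{GD} compared many forms of epistasis with the data, using simulations and
weak-mutation calculations.

In this paper we give answers that hold for a whole class of landscapes and for all mutation rates.
The rest of this section describes them informally. Section~\ref{sec:model} contains the model and
the precise statements, and Section~\ref{sec:proofs} the proofs. Elementary facts on entropy and on
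the variational problem are collected in the Appendix. Throughout, $N$ is the number of cells at the
start of a day and $L:=\log N$.

\subsection{Genetic versus adaptive evolution}

A type with advantage $z$ needs about $L/z$ days to take over. A population whose best cells lead
by $z$ therefore gains about $z^2t/L$ in log fitness in $t$ days. In the same period selection can
favour one line of descent by a factor of at most about $e^{zt}$. If the gain is $G$, the ancestral
line should thus be no more exceptional than the best of $\exp(C\sqrt{tLG})$ neutral lines.

Theorem~\ref{thm:limit} confirms this for every nondecreasing landscape, including those with
plateaus or synergistic mutations. It follows that decelerating fitness \emph{forces} the
substitution rate towards the neutral one. If fitness grows like a power of $t$, the expected number
of mutations in a genome is at most $(1+\varepsilon)Ut+O(\sqrt{t\log t})$, where $U$ is the genomic
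mutation rate. Bounds on the information created by selection go back to Kimura \cite{Kimura}.
Those of \cite{ML,HBT} concern the law of the whole population, and are linear in $N$ and in the
fitness flux or the accumulated fitness variance. Ours concerns one line of descent and depends on
$N$ only through $\log N$.

\subsection{Deterministic approximation of the fitness curve}

Let $\varphi(x)$ be the log fitness of a genotype with $x_k$ mutations at locus $k$, and let $u_k$ be
the mutation rate of that locus. For landscapes with diminishing returns, Theorem~\ref{thm:main} shows that the log
fitness at day $t$ is approximately
\begin{equation}\label{eq:intro}
H_t=\max_{w\ge0}\Big\{\hat\varphi(ut+w)-\sum_k\frac{w_k^2}{Nu_kt}-\frac{I_t(w)^2}{t\log N}\Big\}.
\end{equation}
Here $w$ is the number of mutations in excess of the neutral expectation, $\hat\varphi$ is the concave
closure of $\varphi$, and $I_t(w)$ is the Poisson large deviation cost of $w$. The first penalty is the
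price of waiting for mutations that escape drift. The second is the price of clonal interference.
All dependence on epistasis is contained in $\hat\varphi$.

The approximation holds up to replacing $t$ by a constant multiple. It therefore identifies the
exponent of a power law, but not its prefactor; in their respective regimes,
\cite{GKWY,DM,Schweinsberg,PIT} are sharper in this respect. The lower bound borrows the pattern of
the greedy analysis of submodular maximisation \cite{NWF}, where the concave closure is also a
standard tool \cite{CCPV}. Following the numbers of cells above a fitness level is in the spirit of
the level-based analysis of evolutionary algorithms \cite{CDEL,DK}.

\subsection{Diminishing returns and the origin of power laws}

Suppose that a cell has to complete many steps in series, that the $k$-th slowest step initially
takes time $k^{-\alpha}$, and that each mutation speeds up one step by a fixed factor. This is the
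classical picture of metabolic control \cite{KB,HDD}, and no decline of mutational effects is
postulated in it. Corollary~\ref{cor:power} shows that there are two eras. In the first, fitness
grows like $t^{\alpha-1}$ while adaptive mutations accumulate \emph{linearly}, which is the
combination reported in \cite{Barrick}. As more steps become limiting, their mutations begin to
interfere, an effect related to the evolutionary stalling of \cite{Venkataram}. From then on fitness
grows like $t^{(\alpha-1)/2}$ and adaptive mutations accumulate like $\sqrt t$. This is the law of
\cite{WRL} with $g=1/(\alpha-1)$. The fitted $g$ would correspond to $\alpha\approx1.2$, though we
make no claim that this mechanism is the one at work in the experiment.

\section{Model and main results}\label{sec:model}

\subsection{Daily population cycles on a fitness landscape}

Fix $\gamma>1$, $r_0>0$ and $N\ge3$, and put $N':=\lceil\gamma N\rceil$. Let $\K$ be a finite set of
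loci with mutation rates $u_k>0$, and write
\[
\mu_k:=Nu_k,\qquad U:=\sum_ku_k,\qquad \mu:=NU .
\]
A \emph{genotype} is an element $x\in\N_0^\K$, and $|x|:=\sum_kx_k$. A \emph{landscape} is a function
$\varphi$ of the genotype with $\varphi(0)=0$ and
\[
s_k(x):=\varphi(x+e_k)-\varphi(x)\in[0,1]\qquad\text{for all }x\text{ and }k,
\]
where $e_k$ is the $k$-th unit vector. The \emph{neutral line} $(\xi_t)_{t\ge0}$ has independent
Poisson processes with rates $u_k$ as its coordinates.

\begin{definition}[Daily cycle]
Day $0$ starts with $N$ cells of genotype $0$. On each day, a cell of genotype $x$ splits into two at
rate $r_0e^{\varphi(x)}$, independently of the others, until there are $N'$ cells. Then $N$ cells are
sampled uniformly without replacement. Finally, an independent copy of $\xi_1$ is added to the
genotype of each sampled cell. The resulting cells are the founders of the next day.
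\end{definition}

We call the start of day $i$ \emph{epoch} $i$, and the moment between sampling and mutation
\emph{epoch} $i+\frac12$. Let $m_i$ and $M_i$ be the smallest and largest value of $\varphi$ at epoch
$i$. Note that $m_i$ is nondecreasing. As in \cite{GKWY}, the relative fitness is
$F_i:=(r_0v)^{-1}\log\big(\frac1N\sum_je^{R_jv}\big)$, where $R_1,\dots,R_N$ are the founders'
rates and $v>0$ is the duration of the assay. We only use that
\[
m_i\le\log F_i\le M_i .
\]
We write $G_t:=\E M_t$, which is at most $\mu t$.

\begin{remark}[Relation to \cite{GKWY}]
The growth phase ends when the nutrient is exhausted. This is stopping rule~1 of \cite{GKWY}, where
the analysis is done for a deterministic substitute. We allow several mutations per day. Random
mutational effects are represented by many loci with different effects. As in \cite{GKWY,WRL},
deleterious mutations are left out, and our proofs use this.
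\end{remark}

\subsection{Genetic and adaptive evolution on an arbitrary landscape}

Choose a cell at epoch $t\in\N$ by any rule, which may use the entire history. Let
$\Gamma=(\Gamma_0,\dots,\Gamma_t)$ be the genotypes of its ancestors at the integer epochs, and let
$\KL(\Gamma\|\xi)$ be the relative entropy of the law of $\Gamma$ with respect to that of
$(\xi_0,\dots,\xi_t)$.

\begin{theorem}[Speed limit]\label{thm:limit}
There is a constant $C$ depending only on $\gamma$ such that for every landscape, all mutation rates,
all $N$ and $t$, and every choice of the cell,
\[
\KL(\Gamma\|\xi)\le B_t:=C\big(L+\sqrt{tLG_t}+L^2G_t\big).
\]
Moreover, $G_t\le C\big(1+\E\log F_{t+\lceil CL\rceil}\big)$.
\end{theorem}

The term $L^2G_t$ can be dropped when selection is moderate, in the sense that $G_t\le t/L^3$.

\begin{corollary}[Molecular clock]\label{cor:clock}
For every $\lambda\in(0,1]$,
\[
\E\big||\Gamma_t|-Ut\big|\le\lambda Ut+(B_t+1)/\lambda .
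\]
In particular, if $N$, $u$ and $\varphi$ are fixed and $\E\log F_t=o(t)$, then $|\Gamma_t|/t\to U$ in
mean.
\end{corollary}

\subsection{The relative fitness under diminishing returns}

\begin{assumption}[Diminishing returns]
There is $\kappa\ge1$ such that for all genotypes $x,x'$:
\begin{itemize}
\item[i)] $\varphi(x+x')-\varphi(x)\le\kappa\sum_kx'_ks_k(x)$;
\item[ii)] $s_k(x')\le\kappa s_k(x)$ for all $k$, provided $x'\ge x$ and $\varphi(x')\le\varphi(x)+1$.
\end{itemize}
\end{assumption}

Both conditions hold with $\kappa=1$ if no mutation ever increases the effect of another one, that is,
if every $s_k$ is nonincreasing. This covers additive landscapes, finite-site models, concave functions
of an additive trait, and all monotone submodular set functions with increments at most $1$.

For $x,w\in[0,\infty)^\K$ and real $t>0$ define
\begin{align*}
\hat\varphi(x)&:=\sup\{\E\varphi(X):X\text{ a random genotype with }\E X\le x\},\\
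I_t(w)&:=\sum_ku_kt\,h\Big(\frac{w_k}{u_kt}\Big),\qquad h(\zeta):=(1+\zeta)\log(1+\zeta)-\zeta,\\
A_t(w)&:=\sum_k\frac{w_k^2}{\mu_kt}+\frac{I_t(w)^2}{tL},\qquad
H_t:=\max_{w\ge0}\{\hat\varphi(ut+w)-A_t(w)\}.
\end{align*}
This is \eqref{eq:intro}. The function $H$ is nondecreasing (Lemma~\ref{lem:action}). Our error term is
\[
\eta_t:=\frac{L^3}{t}+\frac{t\min(1,\mu)}N .
\]

\begin{theorem}[The fitness curve]\label{thm:main}
Let Assumption A hold and let $\varepsilon\in(0,1)$. There is a constant $C$ depending only on
$\varepsilon,\gamma,\kappa$ such that, whenever $N\ge C$ and $t\in\N$ satisfy
$(1+\varepsilon)H_{Ct}+C\eta_t<t/L^3$,
\begin{equation}\label{eq:main}
(1-\varepsilon)H_{t/C}-C\eta_t\le\E m_t\le\E\log F_t\le\E M_t\le(1+\varepsilon)H_{Ct}+C\eta_t ,
\end{equation}
and
\begin{equation}\label{eq:conc}
\E(H_{t/C}-m_t)_+\le\varepsilon H_{Ct}+C\eta_t+1 .
\end{equation}
The upper bound in \eqref{eq:main} does not require Assumption A.
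\end{theorem}

\begin{remark}
(i) The condition on $t$ again expresses moderate selection. The error $\eta_t$ is small when
$L^3\ll t\ll N/\min(1,\mu)$. In the regime of \cite{GKWY}, mutations have effect $\rho\sim N^{-b}$ with
$b<1/2$, and $t\asymp1/(\rho^2\mu)$, so that $\eta_t\to0$.

(ii) The maximum of $\log(1+\rho w)-w^2/(\mu t)$ is $\frac12\log(1+\rho^2\mu t)+O(1)$. This reflects
the square root law of \cite{GKWY}. For $\varphi(x)=\rho x$ the two penalties produce the familiar orders
of the speed of adaptation: $\rho^2\mu$ for separate sweeps, and $\rho^2L/\log^2(\rho L/u)$ under
interference \cite{DF,Schweinsberg}.

(iii) The term $\sqrt{tLG_t}$ in Theorem~\ref{thm:limit} has the right order. Take $\varphi(x)=\rho x$,
$\rho=N^{-1/4}$, $u=N^{-1/2}$ and $t=N$. Then \eqref{eq:main} gives $G_t\asymp\rho^2t/L$. For the fittest
cell, \eqref{eq:IKL} below gives $\KL(\Gamma\|\xi)\ge c\rho t\asymp\sqrt{tLG_t}$.
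\end{remark}

\subsection{Steps in series}

Let $\K=\{1,\dots,n\}$, $u_k=u$, $\rho\in(0,1]$, and
\begin{equation}\label{eq:series}
\varphi(x)=\log\frac{\mathcal T(0)}{\mathcal T(x)},\qquad
\mathcal T(x):=\sum_{k=1}^nk^{-\alpha}e^{-\rho x_k}.
\end{equation}

\begin{corollary}[Power laws]\label{cor:power}
Fix $\alpha>1$ and $\delta>0$. Let $N\to\infty$, with $n,u,\rho,t$ depending on $N$ in such a way that
\[
d:=\min\big(\rho^2Nut,\ \rho\sqrt{t/L}\big)\to\infty,\qquad n\ge d^2,\qquad
\rho ut\le N^{-\delta},\qquad L^5\le t\le N .
\]
Then $\log F_t/\log d\to\alpha-1$ in mean. If $X$ is the number of mutations that a chosen cell of day
$t$ carries at the loci $k\le d$, then $\log(\rho X)/\log d\to1$ in probability.
\end{corollary}

Thus $F_t\approx d^{\alpha-1}$ and $X\approx d/\rho$, whereas a neutral line has on average at most
$N^{-\delta}d/\rho$ mutations at these loci. The quantity $d$ is proportional to $t$ up to time
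$1/(\rho^2N^2u^2L)$, and to $\sqrt t$ afterwards. Both eras occur, for example, for $\rho=Nu=N^{-1/10}$.

\section{Proof of the main results}\label{sec:proofs}

We never follow the shape of the fitness distribution. Instead we fix a level $a$ and study the number
$Z_i(a)$ of cells with $\varphi\ge a$ at epoch $i$, and afterwards integrate over $a$.
Sections~\ref{sec:steps} and~\ref{sec:sweeps} provide the estimates for one level.
Section~\ref{sec:width} bounds the width of the population and proves Theorem~\ref{thm:limit}.
Sections~\ref{sec:rare} and~\ref{sec:upper} give the upper bound in Theorem~\ref{thm:main}, and
Sections~\ref{sec:progress} and~\ref{sec:lower} the lower bound.

\paragraph{Assumption and notation.}
The letters $c,C$ denote positive constants that may change from line to line. They depend only on
$\gamma$, and from Section~\ref{sec:progress} on also on $\kappa$. Assumption A is not used before that
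section. In Sections~\ref{sec:steps}, \ref{sec:sweeps} and~\ref{sec:progress} the process may start from
any population, and time is counted from the start.

\subsection{A stepwise description of the daily cycle}\label{sec:steps}

Put $D:=N'-N$, so that $(\gamma-1)N\le D\le\gamma N$. Growth consists of $D$ \emph{birth steps}, in each
of which a cell chosen proportionally to its rate is duplicated. Sampling consists of $D$ \emph{death
steps}, in each of which a uniformly chosen cell is removed. A \emph{mutation step} completes the day.

Give each cell a weight in $[0,1]$, inherited at divisions. Let $p$ be the current mean weight. In a
birth step let $q$ be the mean weight of a cell chosen proportionally to its rate, and in a death step put
$q:=p$. If there are $n$ cells and the chosen one has weight $f$, then
\[
\Delta p=\frac{f-p}{n+1}\ \text{ in a birth step},\qquad
\Delta p=\frac{p-f}{n-1}\ \text{ in a death step},\qquad\E f=q .
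\]
Hence $|N\Delta p|\le1$ and $\E(N\Delta p)^2\le p+q$. For weights in $\{0,1\}$ we also have
$\operatorname{Var}(N\Delta p)\ge cq(1-q)$. For the weight $\ind_{\{\varphi\ge a\}}$ we have $q\ge p$. Since
mutation cannot decrease $Z(a)$, this process is a submartingale along the epochs.

For $\lambda>0$ let
\[
g_\lambda(x):=\int_0^x\frac{1-e^{-\lambda(x-y)}}{1+y}\,dy .
\]
This function is increasing, and $0\le g_\lambda(x)\le\log(1+x)$.

\begin{lemma}\label{lem:day}
There is $c_0\in(0,1]$ with the following properties. Let $z\in(0,1]$ and $\lambda=c_0z$, and let $S$ and
$S^*$ be the total weights of the founders and of the sample of one day.
\begin{itemize}
\item[a)] If the weight is $\ind_{\{\varphi\ge a\}}$ and at least $N/2$ founders have $\varphi<a-z$, then
\[
\E e^{-\lambda S^*}\le e^{-\lambda S},\qquad\E g_\lambda(S^*)\ge g_\lambda(S)+cz\ind_{\{S\ge1\}} .
\]
\item[b)] If $q\ge(1-z)p$ in all birth steps, then
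$\E e^{-\lambda'S^*}\le\exp(-\lambda'e^{-4\gamma z}S)$ for $0\le\lambda'\le\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_l$ be the mean weight after $l\le2D$ steps. We consider $V_l:=\beta_lNp_l$, with deterministic
factors $\beta_l$ that spread the drift over all steps, and write $\Delta$ for an increment of $V$.

In case a), all founders are present throughout the growth phase. Comparing all rates with $r_0e^a$ gives
$q\ge np/(n-Nz/4)\ge(1+\delta)p$ in birth steps, where $\delta:=Nz/(4N')$. Put $\beta:=\delta/(2N')$ and
$\beta_l:=(1+\beta)^{-\min(l,2D-l)}$. In a birth step
\[
\E\Delta=\beta_{l+1}N\Big(\frac{q-p}{n+1}-\beta p\Big)\ge c(q-p)\ge cz(p+q),
\]
and in a death step $\E\Delta=\beta_lN\beta p\ge czp$.

In case b), put $\beta:=2z/N$ and $\beta_l:=(1+\beta)^l\le e^{4\gamma z}$. In a birth step
\[
\E\Delta=\beta_l\Big(\frac{N+2z}{n+1}(q-p)+2zp\Big)\ge cz(p+q),
\]
because $c\le(N+2z)/(n+1)\le5/4$ and $q-p\ge-zp$. In a death step $\E\Delta=2\beta_lzp$.

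In both cases $c\le\beta_l\le C$, $|\Delta|\le C$ and $\E\Delta^2\le C(p+q)$. Since $e^{-x}\le1-x+x^2$ for
$|x|\le1$, a small $c_0$ ensures that in every step
\begin{equation}\label{eq:step}
\E e^{-\lambda'\Delta}\le1\qquad\text{for }0\le\lambda'\le c_0z .
\end{equation}
This proves the first inequality in a), where $\beta_0=\beta_{2D}=1$. Used with $\lambda'/\beta_{2D}$ in place
of $\lambda'$, it proves b).

For the remaining inequality we use the identity
\[
g_\lambda(x+\Delta)-g_\lambda(x)=g_\lambda'(x)\frac{1-e^{-\lambda\Delta}}\lambda
+\int_x^{x+\Delta}\frac{1-e^{-\lambda(x+\Delta-y)}}{1+y}\,dy .
\]
The first term has nonnegative mean by \eqref{eq:step}. The second is at least $c\lambda\Delta^2/(1+x)$ for
either sign of $\Delta$. So $g_\lambda(V_l)$ is a submartingale, and in a death step its conditional mean
increment is at least
\[
c\lambda\frac{p(1-p)}{1+Np}\ge\frac{c\lambda}N(1-p)\ind_{\{p>0\}} .
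\]
If $S\ge1$, fix a founder of weight $1$. It is sampled together with any given founder of weight $0$ with
probability $N(N-1)/(N'(N'-1))\ge c$, and there are at least $N/2$ of the latter. Hence
$\E[(1-p)\ind_{\{p>0\}}]\ge c$ in each of the $D$ death steps. Summing over them completes the proof.
\end{proof}

\subsection{Removal of the least fit cells, and sweeps}\label{sec:sweeps}

Let $\psi_i(a)$ be the average of $\min(1,(\varphi-a)_+)$ over the cells at epoch $i$.

\begin{lemma}\label{lem:removal}
For every $a$ and every epoch $t$, with the sum running over all epochs,
\[
\E\sum_{i\le t}\psi_i(a)\ind_{\{m_i\le a\}}\le CL\,\P(M_t>a).
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the number of cells with $\varphi\le a$, and give these cells weight $1$. In the birth steps of
day $i$, comparing all rates with $r_0e^a$ gives $q\le np/(n+N\psi_i(a))$. Therefore the conditional mean of
$Y_{i+1/2}$ is at most $e^{-c\psi_i(a)}Y_i$. By Jensen's inequality, $V_i:=\log\frac{1+N}{1+Y_i}$ increases in
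conditional mean by at least $c\psi_i(a)\ind_{\{Y_i\ge1\}}$ from epoch $i$ to epoch $i+\frac12$. It does not
decrease in mutation steps, and $0\le V_t\le2L\ind_{\{M_t>a\}}$. This bounds the terms with integer $i<t$.

The term $i=t$ is at most $\ind_{\{M_t>a\}}$. The term of a half-integer epoch $i<t$ is at most the next term
plus $\ind_{\{m_i\le a<m_{i+1/2}\}}$, and these indicators add up to at most $\ind_{\{M_t>a\}}$.
\end{proof}

\begin{lemma}[Sweeps]\label{lem:sweep}
Let $a\in\R$, $z\in(0,1]$ and $T:=\lceil CL/z\rceil$, with $C$ sufficiently large. The process may start at
either kind of epoch.
\begin{itemize}
\item[i)] If $Z_0(a)\ge N/4$, then $\P(m_T>a-z)\ge c$.
\item[ii)] In general, $\P(m_T>a-z)\ge c\min(1,zZ_0(a))$.
\item[iii)] Let $\theta\in\N$. Let $J_n$ be the conditional mean of the increase of $Z(a)$ in the $n$-th
mutation step, given the past, and $J:=J_1+\dots+J_\theta$. Then
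$\P(m_{\theta+T}>a-z)\ge c\,\E\min(1,zJ)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $m$ is nondecreasing, we may enlarge $T$ from one part to the next.

i) By the maximal inequality for the nonnegative supermartingale $N-Z(a)$, with probability at least $1/7$ we
have $Z(a)>N/8$ forever. On this event $\psi(a-z)\ge z/8$ at all epochs. By Lemma~\ref{lem:removal} and
Markov's inequality, the probability that this event occurs and $m_T\le a-z$ is at most $CL/(zT)\le1/14$.

ii) Let $\tau$ be the first epoch with $Z(a-z/2)>N/2$, and $\sigma$ the first with $Z(a)=0$. Before $\tau$,
Lemma~\ref{lem:day}a) applies with $z/2$ in place of $z$; put $\lambda:=c_0z/2$. For $T_1\in\N$ let
$P:=\P(Z_{\tau\wedge\sigma\wedge T_1}(a)\ge1)$. Optional stopping of $1-e^{-\lambda Z(a)}$ and of
$g_\lambda(Z(a))$ gives
\[
P\ge1-e^{-\lambda Z_0(a)},\qquad czT_1\,\P(\tau\wedge\sigma>T_1)\le2LP .
\]
For $T_1=\lceil CL/z\rceil$ with $C$ large, it follows that $\P(\tau\wedge\sigma>T_1)\le P/2$, and so
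$\P(\tau\le T_1)\ge P/2$. Now apply i) at time $\tau$, with $a-z/2$ and $z/2$ in place of $a$ and $z$.

iii) Let $\tau'$ be the minimum of $\tau$, $\theta$ and the first epoch with $zZ(a)\ge1$. Up to $\tau'$, the
process $1-e^{-\lambda Z(a)}$ is a submartingale. In the $n$-th mutation step $Z(a)$ increases by a sum of
conditionally independent Bernoulli variables. If this step starts before $\tau'$, the submartingale therefore
gains in conditional mean at least
\[
e^{-1}\big(1-\exp(-(1-e^{-\lambda})J_n)\big)\ge c\min(1,zJ_n).
\]
Put $V:=1$ if $\tau'<\theta$, and $V:=1-e^{-\lambda Z_\theta(a)}$ otherwise. Then
$\E V\ge c\,\E[\min(1,zJ);\tau'=\theta]$ and $\E V\ge\P(\tau'<\theta)$, so $\E V\ge c\,\E\min(1,zJ)$. Parts i)
and ii), applied at $\tau'$, give $\P(m_{\theta+T}>a-z)\ge c\,\E V$.
\end{proof}

\subsection{The width of the population, and proof of Theorem \ref{thm:limit}}\label{sec:width}

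\begin{proposition}\label{prop:width}
For $z\in(0,1]$ and $t\in\N$,
\[
\E\sum_{i=0}^{t-1}(M_i-m_i-z)_+\le\frac{CL}zG_t .
\]
\end{proposition}

\begin{proof}
Fix $a\ge z$ and put $P:=\P(M_t>a-z)$. We claim that
\begin{equation}\label{eq:straddle}
\E\,\#\{i\in\{0,\dots,t-1\}:m_i\le a-z,\ M_i\ge a\}\le CLP/z .
\end{equation}
Integration over $a\ge z$ then proves the proposition.

The submartingale $W_i:=Z_i(a-z/2)$, $i\in\N_0$, starts at $0$. Divide the days into alternating \emph{low}
and \emph{high} phases, beginning with a low one. A high phase starts as soon as $W_i>N/2$, and the next low
phase as soon as $W_i<N/4$.

In high phases $\psi_i(a-z)\ge z/8$. By Lemma~\ref{lem:removal} they contribute at most $CLP/z$ to
\eqref{eq:straddle}.

In low phases Lemma~\ref{lem:day}a) applies with $z/2$ in place of $z$. So $g_\lambda(Z_i(a))$ increases in
conditional mean on each such day, and by at least $cz$ if $M_i\ge a$. Its total increase over one low phase is
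at most $2L$. Over a low phase that is cut off at time $t$ it is at most $2L\ind_{\{M_t\ge a\}}$. Every completed
low phase is an upcrossing of $[N/4,N/2]$ by $W$. By Doob's inequality the expected number of these up to time $t$
is at most $4\E W_t/N\le4P$. Hence the low phases also contribute at most $CLP/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Give weight $1$ to a single founder of day $i$. Then $q\le e^{M_i-m_i}p$ in all birth steps. The conditional
mean number of its sampled descendants is therefore at most $\exp(\gamma(e^{M_i-m_i}-1))$. It is also at most
$N$, and so at most $e^{\ell_i}$, where
\[
\ell_i:=2\gamma(M_i-m_i)+L\ind_{\{M_i-m_i>1\}} .
\]
Let $f$ be a bounded function of paths of length $t$, and let $f_i(x_0,\dots,x_i)$ be the mean of $e^{f(\xi)}$
given that $\xi$ starts with $x_0,\dots,x_i$. Sum $f_i$ over the ancestral lines of the $N$ founders of day $i$,
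and multiply by $\exp(-\ell_0-\dots-\ell_{i-1})$. Mutations are independent of growth and sampling, so this defines
a supermartingale. Its final value dominates the term of the chosen cell, whence
\[
\E\exp\Big(f(\Gamma)-\sum_{i<t}\ell_i\Big)\le N\,\E e^{f(\xi)} .
\]
By Jensen's inequality and \eqref{eq:DV},
\[
\KL(\Gamma\|\xi)\le L+\E\sum_{i<t}\ell_i .
\]
Proposition~\ref{prop:width} gives
\[
\E\sum_{i<t}(M_i-m_i)\le\inf_{0<z\le1}\Big(zt+\frac{CLG_t}z\Big)\le C\big(\sqrt{tLG_t}+LG_t\big).
\]
With $z=1/2$ it also shows that the expected number of days with $M_i-m_i>1$ is at most $CLG_t$. This proves the
first assertion.

Lemma~\ref{lem:sweep}ii) with $z=1$ gives $\P(m_{t+\lceil CL\rceil}>a-1)\ge c\,\P(M_t\ge a)$. Integration over
$a\ge1$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:clock}]
Use \eqref{eq:DV} with $f=\lambda\big||\xi_t|-Ut\big|$, for which $\log\E e^f\le\log2+\lambda^2Ut$. Under the
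additional assumptions, Theorem~\ref{thm:limit} gives $G_t=o(t)$ and hence $B_t=o(t)$.
\end{proof}

\subsection{The contribution of rare mutations}\label{sec:rare}

Entropy does not see the loss of rare mutations by drift. The next result accounts for it. We put
$\bar x:=\E\Gamma_t$ and $\pi_k:=\bar x_k/(\mu_kt)$. Since $\mu_kt$ is the expected number of mutations at locus
$k$ in the whole population, $\pi_k\le1$.

\begin{proposition}\label{prop:rare}
If $R\subset\K$ and $\mu_R:=\sum_{k\in R}\mu_k\le1/L$, then
\[
\sum_{k\in R}\frac{\bar x_k^2}{\mu_kt}\le C(G_t+\eta_t).
\]
\end{proposition}

\begin{proof}
We may assume that $\pi_k>0$ on $R$. Fix numbers $\lambda_k\in(0,1]$, $k\in R$. An \emph{event} occurs when a cell
receives exactly one mutation at the loci of $R$ in a mutation step. The expected number of all other mutations at
these loci up to time $t$ is at most $tN(\mu_R/N)^2=t\mu_R^2/N$.

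\emph{Step 1: the family of an event.} Consider an event at locus $k$, in the mutation step that ends at epoch
$i\le t$, in a cell whose genotype before the step is $x$. Put
\[
\ell:=\lambda_k+\min(1,\varphi(x)-m_{i-1/2})+1/N,\qquad v_*:=\varepsilon_1/\ell,
\]
where $\varepsilon_1$ is a small constant depending on $\gamma$. The \emph{family} of the event consists of the
mutated cell and its descendants, except that a cell is dismissed when its value of $\varphi$ exceeds
$\varphi(x)+\lambda_k$ or it receives a further mutation in $R$. Dismissed cells have no offspring in the family, and
the family may be empty from the start. Give the members weight $1$, and put $V:=Np$. Call the event
\emph{exceptional} if $v_*<10$, or if by epoch $t$ the process $V$ reaches $v_*$ or a member receives a further
mutation in $R$, or if the family is alive at epoch $t$. We claim that, given the history up to epoch $i$,
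\begin{equation}\label{eq:exc}
\P(\text{exceptional})\le C\Big(\ell+\frac L{t-i+1}+\frac{\mu_R}{N\ell}\Big).
\end{equation}

This is trivial if $v_*<10$. Otherwise $\ell<1$, and all members have $\varphi\le m_i+\ell$, so that
$q\le e^\ell p$. Stop when $V\ge v_*$. Before that, $p\le\varepsilon_1$ and $q\le1/2$. In every birth or death step
we then have
\[
|\Delta V|\le1,\qquad\E(\Delta V)^2\ge cq,\qquad\E\Delta V\le\ell q\le C\ell\,\E(\Delta V)^2,
\]
and mutation steps can only decrease $V$. The functions
\[
f_1(v):=v(4v_*-v),\qquad f_2(v):=\int_0^v\log\frac{2+v_*}{1+y}\,dy
\]
are increasing on $[0,v_*+1]$. They satisfy $f_1'\le4v_*$, $f_1''=-2$, $f_2'(v)\le v_*/(1+v)$ and
$f_2''(v)=-1/(1+v)$. Since $\ell v_*=\varepsilon_1$ is small, Taylor's formula gives, in birth and death steps,
\[
\E\Delta f_1(V)\le-\tfrac12\E(\Delta V)^2,\qquad\E\Delta f_2(V)\le-\frac{\E(\Delta V)^2}{8(1+V)} .
\]
Initially $V\le1$. We draw three conclusions.
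\begin{itemize}
\item The probability that $V$ reaches $v_*$ is at most $f_1(1)/f_1(v_*)\le C\ell$.
\item The sum of $p$ over the death steps before stopping has mean at most $Cf_1(1)\le C/\ell$. The number of members
in a day's sample is at most $N'/D$ times that day's part of this sum. So the probability of a further mutation in $R$
before stopping is at most $C\mu_R/(N\ell)$.
\item While the family is alive, each death step lowers $f_2(V)$ by at least $c/N$ in mean. As $f_2(1)\le CL$, the
probability of being alive and not stopped after $t-i$ days is at most $CL/(t-i+1)$.
\end{itemize}
This proves \eqref{eq:exc}.

\emph{Step 2: summing along the chosen line.} Suppose that an event on the line of the chosen cell is not
exceptional. Then this line gains more than $\lambda_k$ in $\varphi$ strictly before the step of its next mutation in
$R$, and no later than epoch $t$. These gains occur in disjoint sets of mutation steps. So the sum of $\lambda_k$ over
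such events is at most $M_t$.

The exceptional events we count in the whole population. A given cell has an event at locus $k$ in a given step with
conditional probability at most $u_k$. Thus
\[
\sum_{k\in R}\lambda_k\bar x_k\le G_t+\frac{t\mu_R^2}N+
C\,\E\sum_{i=1}^t\sum_{\text{cells}}\sum_{k\in R}u_k\lambda_k
\Big(\ell+\frac L{t-i+1}+\frac{\mu_R}{N\ell}\Big).
\]
Integrating Lemma~\ref{lem:removal} over $a\ge0$ shows that
\[
\E\sum_{i=1}^t\frac1N\sum_{\text{cells at epoch }i-1/2}\min(1,\varphi-m_{i-1/2})^2\le CLG_t .
\]
We combine this with the inequalities
\[
\lambda_k\ell\le2\lambda_k^2+\min(1,\varphi(x)-m_{i-1/2})^2+N^{-2},\qquad\lambda_k\le\ell,\qquad
\lambda_kL\log(et)\le t\lambda_k^2+\frac{L^2\log^2(et)}t .
\]
Since $\mu_R\le\min(\mu,1/L)$, the result is
\[
\sum_{k\in R}\lambda_k\bar x_k\le Ct\sum_{k\in R}\mu_k\lambda_k^2+
C\Big(G_t+\eta_t+\frac{\mu_RL^2\log^2(et)}t\Big).
\]
The last fraction is at most $4L^3/t$ if $t\le N$, and at most $C\mu_R\le C\mu_Rt/N$ if $t>N$. In both cases it is at
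most $C\eta_t$. None of the constants depends on the $\lambda_k$. Taking for $\lambda_k$ a small constant multiple of
$\pi_k$ completes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

\begin{proposition}\label{prop:cost}
Let $L\ge6$. For any chosen cell, the vector $w:=(\bar x-ut)_+$ satisfies
\[
A_t(w)\le C\big(G_t+L^3G_t^2/t+\eta_t\big).
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:DV} to $f=\sum_k\xi_{t,k}\log(1+w_k/(u_kt))$. This gives
\begin{equation}\label{eq:IKL}
I:=I_t(w)\le\KL(\Gamma\|\xi).
\end{equation}
By Theorem~\ref{thm:limit}, $I^2/(tL)$ obeys the asserted bound. It remains to treat $\sum_kw_k^2/(\mu_kt)$. If
$\mu\le1/L$, Proposition~\ref{prop:rare} with $R=\K$ does this.

Otherwise order the loci by decreasing $\pi_k$. Let $R$ be the longest initial segment with $\mu_R\le1/L$, and let
$k_*$ be the next locus. Proposition~\ref{prop:rare} takes care of $R$. Put $\K_1:=\{k:\pi_k\ge N^{-2/3}\}$. A locus in
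$\K_1$ contributes at least $\bar x_k(\log(N\pi_k)-1)\ge\bar x_kL/6$ to $I$. Hence
$\Sigma:=\sum_{k\in\K_1}\bar x_k\le6I/L$. If $\K_1\setminus R$ is nonempty, then $\K_1$ contains $R\cup\{k_*\}$, so
$\Sigma\ge\pi_{k_*}t/L$. Therefore
\[
\sum_{k\in\K_1\setminus R}\frac{w_k^2}{\mu_kt}\le\pi_{k_*}\Sigma\le\frac{L\Sigma^2}t\le\frac{36I^2}{tL}.
\]
For $k\notin\K_1$, the ratio $\zeta=w_k/(u_kt)$ satisfies $1+\zeta\le N^{1/3}$. As
$\zeta^2\le2(1+\zeta)h(\zeta)$,
\[
\sum_{k\notin\K_1}\frac{w_k^2}{\mu_kt}\le2N^{-2/3}I\le\frac{I^2}{tL}+tLN^{-4/3}.
\]
The last term is at most $Ct/(LN)\le C\eta_t$, because $\mu>1/L$.
\end{proof}

Now choose a fittest cell. Then $G_t=\E\varphi(\Gamma_t)\le\hat\varphi(ut+w)$. Put $G':=\min(G_t,t/L^3)$ and write
$G'=\beta G_t$ with $\beta\in[0,1]$. By Lemma~\ref{lem:action} and Proposition~\ref{prop:cost},
\[
\hat\varphi(ut+\beta w)\ge G',\qquad A_t(\beta w)\le\beta^2A_t(w)\le C(G'+\eta_t).
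\]
Using $\beta w$ as a competitor at time $Kt$, $K\ge1$, we obtain $H_{Kt}\ge G'-C(G'+\eta_t)/K$. For $K$ large,
depending on $\varepsilon$ and $\gamma$, this gives $G'\le(1+\varepsilon)H_{Kt}+\eta_t$. By the hypothesis of the theorem
the right-hand side is less than $t/L^3$. Hence $G'=G_t$, and the upper bound follows.\qed

\subsection{Progress over one sweep time}\label{sec:progress}

We first show that the population contains nearly as many lucky lines as $N$ independent neutral ones would.

\begin{lemma}\label{lem:neutral}
Let $y\in(0,1]$ and $\lambda=c_0y$. Start at either kind of epoch from a population with $m_0\ge b$, and put
$P_n(x):=\P(\varphi(x+\xi_n)\ge b+y)$. Then for $\theta\in\N$, with the sum running over the initial cells,
\[
\E e^{-\lambda Z_\theta(b+y)}\le\exp\Big(-\lambda e^{-(4\gamma+1)y\theta}\sum P_\theta(x)\Big).
\]
\end{lemma}

\begin{proof}
When $n$ mutation steps remain, give a cell of genotype $x$ the weight $P_n(x)$. Cells with $\varphi\ge b+y$ have the
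maximal weight $1$. Lowering their rates to $r_0e^{b+y}$ can only decrease $q$, and after this all rates are within a
factor $e^y$ of each other. Thus $q\ge e^{-y}p\ge(1-y)p$, and Lemma~\ref{lem:day}b) applies. In a mutation step the cells
are independent, and for $\lambda'\le\lambda$ convexity gives
\[
\E e^{-\lambda'P_{n-1}(x+\xi_1)}\le1-(1-e^{-\lambda'})P_n(x)\le\exp(-\lambda'e^{-y}P_n(x)).
\]
Iterate these two estimates backwards from time $\theta$.
\end{proof}

\begin{proposition}\label{prop:progress}
Under Assumption A there are constants $K\ge1$, $C_1\ge1$ and $c>0$ with the following property. Let $b\ge0$,
$y\in(0,\frac12]$, $\nu:=y^2/L$, $\omega\in[0,\infty)^\K$ and $v:=u+\omega$. Suppose that
\begin{equation}\label{eq:hyp}
A_1(\omega)\le\nu,\qquad\min(1,\mu)\le N\nu,\qquad
\sum_kv_ks_k(x)\ge K\nu\quad\text{whenever }\varphi(x)<b+y .
\end{equation}
Then, starting from any founders with $m_0\ge b$,
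\[
\E\min(m_T-b,\tfrac12)\ge cy\qquad\text{for }T:=\lceil C_1L/y\rceil .
\]
\end{proposition}

\begin{proof}
The first hypothesis implies $\sum_k\omega_k^2/\mu_k\le\nu$ and $I_1(\omega)\le y$. For a genotype $x$ with
$b\le\varphi(x)<b+y$ put $\K_x:=\{k:s_k(x)\ge2y\}$. Call $x$ \emph{abrupt} if
$\sum_{k\in\K_x}\mu_ks_k(x)^2\ge\nu$, and \emph{gradual} otherwise.

\emph{Step 1: gradual genotypes.} Let $x$ be gradual. By the Cauchy--Schwarz inequality,
$\sum_{\K_x}\omega_ks_k(x)\le\nu$. We also have $\sum_{\K_x}u_ks_k(x)\le\nu$. Indeed, if $\mu\le1/L$, this sum is at most
$U\le\nu$. If $\mu>1/L$, then \eqref{eq:hyp} gives $y^2\ge1/N$, and the sum is at most $\nu/(2Ny)\le\nu$. By Assumption~A~ii),
every $x'\ge x$ with $\varphi(x')<b+y$ therefore satisfies
\begin{equation}\label{eq:small}
\sum_{k\notin\K_x}v_ks_k(x')\ge(K-2\kappa)\nu,\qquad s_k(x')\le2\kappa y\quad\text{for }k\notin\K_x .
\end{equation}
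If $\mu\le1/L$, the sum in \eqref{eq:small} at $x'=x$ is at most $U+2y\sqrt{\mu\nu}\le3\nu$. We take $K>2\kappa+3$. Then gradual
genotypes can exist only if $\mu>1/L$, and hence only if $y\ge N^{-1/2}$.

Start a continuous-time walk at $x$ that jumps by $e_k$ at rate $v_k$, and let $\tau$ be its hitting time of
$\{\varphi\ge b+y\}$. Up to and including time $\tau$, the jumps at loci outside $\K_x$ increase $\varphi$ by at most
$(1+2\kappa)y$ in total. Compensating these jumps and using \eqref{eq:small}, we find
\[
\E\tau\le\frac{\delta L}{2y},\qquad\text{where }\delta:=\frac{2(1+2\kappa)}{K-2\kappa}.
\]
So at time $\theta_1:=\lceil\delta L/y\rceil$ the walk is in $\{\varphi\ge b+y\}$ with probability at least $1/2$. Its law at that
time has relative entropy $\theta_1I_1(\omega)\le\theta_1y$ with respect to that of $x+\xi_{\theta_1}$. By \eqref{eq:event},
$P_{\theta_1}(x)\ge\frac14e^{-2\theta_1y}$.

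Fix $K$ so large that $(4\gamma+3)\delta\le1/2$. If at some epoch at least $N/4$ cells are gradual, the exponent in
Lemma~\ref{lem:neutral}, with $\theta=\theta_1$, is in absolute value at least
\[
cyNe^{-(4\gamma+3)(\delta L+1)}\ge c .
\]
Thus, $\theta_1$ days later, $\E\min(1,yZ(b+y))\ge c$. By Lemma~\ref{lem:sweep}ii), $m$ exceeds $b+y/2$ after a further $CL/y$ days
with probability at least $c$. By Lemma~\ref{lem:sweep}i) the same is true if at least $N/4$ cells have $\varphi\ge b+y$.

Put $\theta:=\lceil L/y\rceil$, and let $E$ be the event that fewer than $N/2$ cells are abrupt in at least one of the first $\theta$
samples. In such a sample one of the two situations above occurs. The strong Markov property gives, for $C_1$ large,
\begin{equation}\label{eq:onE}
\E\min(m_T-b,\tfrac12)\ge cy\,\P(E).
\end{equation}

\emph{Step 2: abrupt genotypes.} For abrupt $x$ and $z\in[y,1]$ put
\[
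U_x(z):=\sum_ku_k\ind_{\{s_k(x)\ge\max(z,2y)\}} .
\]
In a mutation step, a cell of genotype $x$ crosses the level $b+z$ with probability at least $\frac12\min(1,U_x(z))$. Let $J(z)$ be
the sum of these bounds over the abrupt cells in the first $\theta$ samples. It is nonincreasing in $z$ and constant on $[y,2y]$.

We have
\[
\int_y^1z\min(1,U_x(z))\,dz\ge\frac{3\nu}{8N}.
\]
Indeed, if $U_x(y)\ge1$, the interval $[y,2y]$ contributes $3y^2/2$. Otherwise the integral equals
$\sum_{\K_x}u_k(s_k(x)^2-y^2)/2$. Hence on $E^c$ we have $\int_y^1zJ(z)\,dz\ge3\theta\nu/32\ge3y/32$. This implies
\[
\int_y^1\min(1,zJ(z))\,dz\ge3y/32\qquad\text{on }E^c .
\]
For if the truncation is active somewhere, it is active at some $z_1\ge2y$, and then the integrand is at least $1/2$ on
$[z_1/2,z_1]$. By Lemma~\ref{lem:sweep}iii), with $b+z$ and $z/2$ in place of $a$ and $z$,
\[
\E\min(m_T-b,\tfrac12)\ge\frac12\int_y^1\P(m_T>b+z/2)\,dz
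\ge c\,\E\int_y^1\min(1,zJ(z))\,dz\ge cy\,\P(E^c).
\]
Together with \eqref{eq:onE} this proves the proposition.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

Let $\Lambda\ge1$ be a constant to be chosen below, and put
\[
t_1:=\frac t{\Lambda+2C_1},\qquad t_0:=\frac{\varepsilon t_1}{4\kappa K},\qquad H:=H_{t_0}.
\]
Let $w$ be a maximiser for $H$, and $\Phi:=\hat\varphi(ut_0+w)$. By Lemma~\ref{lem:action}, $H\le\Phi\le2H$ and $A_{t_0}(w)\le H$. For
large $N$ the hypothesis of the theorem gives $\Phi\le2t/L^3\le t_1/(2L)$. Put $\omega:=w/t_1$ and $v:=u+\omega$. Again by
Lemma~\ref{lem:action},
\begin{equation}\label{eq:Aomega}
A_1(\omega)=\frac{A_{t_1}(w)}{t_1}\le\frac{\varepsilon H}{4\kappa Kt_1}.
\end{equation}
For any genotypes $x$ and $X$, Assumption A i) gives $\varphi(X)\le\varphi(x+X)\le\varphi(x)+\kappa\sum_kX_ks_k(x)$. Taking expectations over
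random $X$ with $\E X\le ut_0+w\le vt_1$, we obtain
\begin{equation}\label{eq:gap}
\sum_kv_ks_k(x)\ge\frac{\Phi-\varphi(x)}{\kappa t_1}\qquad\text{for all }x .
\end{equation}

Suppose that $b\ge0$ and that the gap $\Delta:=\Phi-b$ exceeds
\[
\Delta_*:=\frac{\varepsilon H}2+2\kappa K\Big(\frac L{t_1}+\frac{t_1\min(1,\mu)}N\Big).
\]
Define $y$ by $y^2/L=\Delta/(2\kappa Kt_1)$. Then $L/t_1\le y\le\min(\frac12,\Delta/2)$, and \eqref{eq:hyp} follows from \eqref{eq:Aomega},
\eqref{eq:gap} and the definition of $\Delta_*$. Moreover $T=\lceil C_1L/y\rceil\le2C_1L/y\le2C_1t_1$. So if $m_0\ge b$,
Proposition~\ref{prop:progress} gives
\begin{equation}\label{eq:contract}
\E\min(m_T-b,\tfrac12)\ge cy\ge c_1\Delta T/t_1,
\end{equation}
where $c_1$ depends only on $\gamma$ and $\kappa$. Choose $\Lambda$ so that $e^{-c_1\Lambda}\le\varepsilon/4$.

We iterate this estimate, starting from $\sigma_0=b_0=0$. As long as $\Delta_n:=\Phi-b_n>\Delta_*$ and $\sigma_n<\Lambda t_1$, let $T_n$ be the
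value of $T$ that belongs to $b_n$, and put
\[
\sigma_{n+1}:=\sigma_n+T_n,\qquad b_{n+1}:=\min(m_{\sigma_{n+1}},b_n+\tfrac12).
\]
The procedure ends at a bounded random index $n_*$, with $\sigma_{n_*}\le t$ and $\Delta_{n_*}\ge-\frac12$. Let
$W_n:=\exp(-c_1(\Lambda-\sigma_n/t_1)_+)$. The value $W_{n+1}$ is known at time $\sigma_n$, and is at most $W_ne^{c_1T_n/t_1}$. By
\eqref{eq:contract}, $W_n\Delta_n$ is a supermartingale up to $n_*$. At $n_*$ either $W_{n_*}=1$ or $\Delta_{n_*}\le\Delta_*$, so
$(1-W_{n_*})\Delta_{n_*}\le\Delta_*$. Consequently
\[
\E\Delta_{n_*}\le\Delta_*+e^{-c_1\Lambda}\Phi\le\varepsilon H+C_\varepsilon\eta_t ,
\]
with $C_\varepsilon$ depending on $\varepsilon,\gamma,\kappa$. Since $m_t\ge b_{n_*}\ge H-\Delta_{n_*}$, we get
\[
\E m_t\ge(1-\varepsilon)H-C_\varepsilon\eta_t,\qquad\E(H-m_t)_+\le\varepsilon H+C_\varepsilon\eta_t+\tfrac12 .
\]
If the constant $C$ of the theorem is at least $t/t_0$, then $H_{t/C}\le H\le H_{Ct}$. The lower bound in \eqref{eq:main} and the estimate
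\eqref{eq:conc} follow.\qed

\subsection{Proof of Corollary \ref{cor:power}}

Formula \eqref{eq:series} defines an increasing concave function on $[0,\infty)^n$. Its partial derivatives are $\rho\,c_k(x)$, where
$c_k(x):=k^{-\alpha}e^{-\rho x_k}/\mathcal T(x)$. Moreover
\[
\tfrac12\rho\,c_k(x)\le s_k(x)=-\log\big(1-(1-e^{-\rho})c_k(x)\big)\le\rho\,c_k(x).
\]
Concavity gives Assumption A i) with $\kappa=2$. If $x'\ge x$ and $\varphi(x')\le\varphi(x)+1$, then $c_k(x')\le e\,c_k(x)$. So Assumption A holds
with $\kappa=2e$. Jensen's inequality and rounding down show that $\varphi-\rho\le\hat\varphi\le\varphi$. We will also use that for $2j+1\le n$,
\begin{equation}\label{eq:few}
\varphi(x)\le(\alpha-1)\log(1+j)+C\quad\text{if at most $j$ of the loci $k\le2j+1$ have }\rho x_k\ge2 .
\end{equation}
This holds because then $\mathcal T(x)\ge e^{-2}(j+1)(2j+1)^{-\alpha}$.

Fix $K>0$; constants may now depend on $K,\alpha,\delta$ as well. We claim that
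\begin{equation}\label{eq:Hseries}
H_{Kt}=(\alpha-1)\log d+O(\log\log d).
\end{equation}
For the lower bound take $w_k:=(\alpha/\rho)(\log(d/k))_+$. Then $\mathcal T(w)\le Cd^{1-\alpha}$, $\sum w_k\le Cd/\rho$ and
$\sum w_k^2\le Cd/\rho^2$. Since $h(\zeta)\le\zeta\log(1+\zeta)$ and $\rho ut\ge1/N$, we have $I_{Kt}(w)\le CLd/\rho$. By the definition of $d$,
$A_{Kt}(w)\le C$. Hence $H_{Kt}\ge(\alpha-1)\log d-C$.

For the upper bound suppose first that $A_{Kt}(w)\le\log^2d$. Because $\rho ut\le N^{-\delta}$, a locus with $\rho w_k\ge1$ contributes at least
$cLw_k$ to $I_{Kt}(w)$. It contributes at least $c/(\rho^2Nut)$ to the first term of $A_{Kt}(w)$. So there are at most $Cd\log^2d$ such loci, and
\eqref{eq:few} gives $\hat\varphi(uKt+w)\le(\alpha-1)\log d+C\log\log d$. If instead $A:=A_{Kt}(w)>\log^2d$, apply this to $\beta w$ with
$\beta:=(\log d)/\sqrt A$. Lemma~\ref{lem:action} then gives $\hat\varphi(uKt+w)\le C\sqrt A<A$ for large $d$, so $w$ is not a maximiser. This proves
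\eqref{eq:Hseries}.

We have $\eta_t\le2$, $\log d\le L$ and $t/L^3\ge L^2$. So Theorem~\ref{thm:main} applies for every $\varepsilon$ and all large $N$. Combining
\eqref{eq:main}, \eqref{eq:conc} and \eqref{eq:Hseries}, we see that $m_t/\log d$ and $\log F_t/\log d$ converge to $\alpha-1$ in mean. By
\eqref{eq:few}, with probability tending to one every cell has $d^{1-o(1)}$ loci $k\le d$ with $\rho x_k\ge2$. This is the lower bound on $X$.

For the upper bound on $X$ let $w:=(\E\Gamma_t-ut)_+$. Proposition~\ref{prop:cost} gives $A_t(w)\le C\log d$. As above,
\[
\sum_{k\le d}w_k\le\min\Big(\sqrt{dNut\,A_t(w)},\ \frac d\rho+\frac{CI_t(w)}L\Big)\le\frac{Cd\sqrt{\log d}}\rho ,
\]
where the first bound is used if $d=\rho^2Nut$ and the second otherwise. Since $dut\le d/\rho$, Markov's inequality finishes the proof.\qed

\appendix
\section{Basics on relative entropy and on the variational problem}

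For probability measures $P,Q$ on a countable set, the Donsker--Varadhan formula (see e.g.\ \cite[Lemma 1.4.3]{DE}) states that
\begin{equation}\label{eq:DV}
\KL(P\|Q)=\sup_{f\text{ bounded}}\Big\{\int f\,dP-\log\int e^f\,dQ\Big\}.
\end{equation}
By monotone convergence, $\int f\,dP\le\KL(P\|Q)+\log\int e^fdQ$ also for unbounded $f\ge0$. The choice $f=\ind_E\log(1/Q(E))$ gives
\begin{equation}\label{eq:event}
P(E)\log\frac1{Q(E)}\le\KL(P\|Q)+\log2 .
\end{equation}
The relative entropy of independent Poisson variables with means $u_kt+w_k$, with respect to those with means $u_kt$, equals $I_t(w)$.

\begin{lemma}\label{lem:action}
Let $\beta\in[0,1]$ and $K\ge1$.
\begin{itemize}
\item[a)] $\hat\varphi(ut+\beta w)\ge\beta\hat\varphi(ut+w)$ and $A_t(\beta w)\le\beta^2A_t(w)$.
\item[b)] $A_t(w)=tA_1(w/t)$ and $A_{Kt}(w)\le A_t(w)/K$. The function $H$ is nondecreasing.
\item[c)] The maximum defining $H_t$ is attained, and every maximiser $w$ satisfies $A_t(w)\le H_t$ and $\hat\varphi(ut+w)\le2H_t$.
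\end{itemize}
\end{lemma}

\begin{proof}
By its definition $\hat\varphi$ is concave and nondecreasing, with $0\le\hat\varphi(x)\le|x|$. The function $h$ is convex with $h(0)=0$, so
$h(\beta\zeta)\le\beta h(\zeta)$. This gives a), and shows that $I_t(w)$ is nonincreasing in $t$. Together with $I_t(w)=tI_1(w/t)$ this gives b).

The concave function $\hat\varphi$ is continuous on $(0,\infty)^\K$ and grows at most linearly, while $A_t$ grows at least quadratically. So a maximiser
$w$ exists. Write $\Phi=\hat\varphi(ut+w)$ and $A=A_t(w)$. By a), $\Phi-A\ge\beta\Phi-\beta^2A$ for all $\beta<1$. Letting $\beta\uparrow1$ gives
$\Phi\ge2A$, and c) follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BGPW} E. Baake, A. Gonz\'alez Casanova, S. Probst, A. Wakolbinger. Modelling and simulating Lenski's long-term evolution experiment. \emph{Theor. Popul. Biol.} 127 (2019).
\bibitem{Barrick} J. E. Barrick et al. Genome evolution and adaptation in a long-term experiment with \emph{Escherichia coli}. \emph{Nature} 461 (2009).
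\bibitem{CCPV} G. Calinescu, C. Chekuri, M. P\'al, J. Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. \emph{Proc. IPCO} (2007).
\bibitem{CKS} L. Coquille, A. Kraut, C. Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{CDEL} D. Corus, D.-C. Dang, A. V. Eremeev, P. K. Lehre. Level-based analysis of genetic algorithms and other search processes. \emph{IEEE Trans. Evol. Comput.} 22 (2018).
\bibitem{DF} M. M. Desai, D. S. Fisher. Beneficial mutation--selection balance and the effect of linkage on positive selection. \emph{Genetics} 176 (2007).
\bibitem{DK} B. Doerr, T. K\"otzing. Multiplicative up-drift. \emph{Algorithmica} 83 (2021).
\bibitem{DE} P. Dupuis, R. S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.
\bibitem{DM} R. Durrett, J. Mayberry. Traveling waves of selective sweeps. \emph{Ann. Appl. Probab.} 21 (2011).
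\bibitem{GL} P. J. Gerrish, R. E. Lenski. The fate of competing beneficial mutations in an asexual population. \emph{Genetica} 102/103 (1998).
\bibitem{GKWY} A. Gonz\'alez Casanova, N. Kurt, A. Wakolbinger, L. Yuan. An individual-based model for the Lenski experiment, and the deceleration of the relative fitness. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{GD} B. H. Good, M. M. Desai. The impact of macroscopic epistasis on long-term evolutionary dynamics. \emph{Genetics} 199 (2015).
\bibitem{HDD} D. L. Hartl, D. E. Dykhuizen, A. M. Dean. Limits of adaptation: the evolution of selective neutrality. \emph{Genetics} 111 (1985).
\bibitem{PIT} F. Hermann, A. Gonz\'alez Casanova, R. Soares dos Santos, A. T\'obi\'as, A. Wakolbinger. From clonal interference to Poissonian interacting trajectories. arXiv:2407.00793.
\bibitem{HBT} M. Hled\'ik, N. Barton, G. Tka\v cik. Accumulation and maintenance of information in evolution. \emph{Proc. Natl. Acad. Sci. USA} 119 (2022).
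\bibitem{KB} H. Kacser, J. A. Burns. The control of flux. \emph{Symp. Soc. Exp. Biol.} 27 (1973).
\bibitem{Kelly} M. Kelly. Upper bound on the rate of adaptation in an asexual population. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{Kimura} M. Kimura. Natural selection as the process of accumulating genetic information in adaptive evolution. \emph{Genet. Res.} 2 (1961).
\bibitem{Lenski} R. E. Lenski, M. R. Rose, S. C. Simpson, S. C. Tadler. Long-term experimental evolution in \emph{Escherichia coli}. I. \emph{Am. Nat.} 138 (1991).
\bibitem{ML} V. Mustonen, M. L\"assig. Fitness flux and ubiquity of adaptive evolution. \emph{Proc. Natl. Acad. Sci. USA} 107 (2010).
\bibitem{NWF} G. L. Nemhauser, L. A. Wolsey, M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. \emph{Math. Program.} 14 (1978).
\bibitem{Schweinsberg} J. Schweinsberg. Rigorous results for a population model with selection I: evolution of the fitness distribution. \emph{Electron. J. Probab.} 22 (2017).
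\bibitem{Tenaillon} O. Tenaillon et al. Tempo and mode of genome evolution in a 50,000-generation experiment. \emph{Nature} 536 (2016).
\bibitem{Venkataram} S. Venkataram, R. Monasky, S. H. Sikaroodi, S. Kryazhimskiy, B. Ka\c car. Evolutionary stalling and a limit on the power of natural selection to improve a cellular module. \emph{Proc. Natl. Acad. Sci. USA} 117 (2020).
\bibitem{WRL} M. J. Wiser, N. Ribeck, R. E. Lenski. Long-term dynamics of adaptation in asexual populations. \emph{Science} 342 (2013).
\bibitem{YEC} F. Yu, A. Etheridge, C. Cuthbertson. Asymptotic behavior of the rate of adaptation. \emph{Ann. Appl. Probab.} 20 (2010).
\end{thebibliography}
\end{document}
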